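# A short proof of Mourre's theorem for unitary operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Richard and Tiedra de Aldecoa proved that a unitary operator satisfying a local Mourre estimate and a weak regularity condition has, locally, finite point spectrum and no singular continuous spectrum. We give a self-contained proof of about two pages, under the $C^{1,1}$ condition and without a spectral gap. It rests on two observations. First, because the circle is curved, a *local* Mourre estimate makes the operator to be inverted accretive on the *whole* Hilbert space. Second, there is an explicit deformation whose error term is exactly the second difference that defines $C^{1,1}$.

## 1. Introduction

### The theorem

Let $U$ be a unitary operator on a Hilbert space $\mathcal H$, with spectral measure $E$ on the unit circle $\mathbb T$. Let $A$ be a self-adjoint operator in $\mathcal H$. Inner products are linear in the second variable, and $\operatorname{Re}T=(T+T^*)/2$.

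A bounded operator $S$ belongs to $C^1(A)$ if $t\mapsto e^{-itA}Se^{itA}$ is strongly $C^1$. We then write $[A,S]=i\frac{d}{dt}e^{-itA}Se^{itA}\big|_{t=0}$. This is the usual commutator:
$$
\langle\varphi,[A,S]\varphi\rangle=\langle A\varphi,S\varphi\rangle-\langle S^*\varphi,A\varphi\rangle,\qquad \varphi\in\mathcal D(A). \tag{1}
$$
Put
$$
W(t)=e^{-itA}Ue^{itA},\qquad \omega(t)=\|W(t)+W(-t)-2U\|.
$$
The two regularity classes in question are defined as follows.

* $U\in C^{1,1}(A)$ if $\int_0^1\omega(t)\,t^{-2}\,dt<\infty$.
* $U\in C^{1+0}(A)$ if $U\in C^1(A)$ and $\int_0^1\|W'(t)-W'(0)\|\,t^{-1}\,dt<\infty$.

**Theorem.** *Let $U\in C^{1,1}(A)$ or $U\in C^{1+0}(A)$, and put $B=U^*[A,U]$. Suppose that*
$$
E(\Theta)BE(\Theta)\ge aE(\Theta)+K \tag{2}
$$
*for an open set $\Theta\subset\mathbb T$, a number $a>0$ and a compact operator $K$. Then $U$ has at most finitely many eigenvalues in $\Theta$, each of finite multiplicity, and no singular continuous spectrum in $\Theta$. If $K=0$, the spectrum in $\Theta$ is purely absolutely continuous.*

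### Previous proofs

Astaburuaga, Bourget, Cortés and Fernández [ABCF] proved the theorem for $U\in C^2(A)$.

The main theorem of Fernández, Richard and Tiedra de Aldecoa [FRT, Theorem 2.7 and Remark 2.8] is the statement above, with the extra assumption of a spectral gap in the $C^{1,1}$ case. Their proof uses the Cayley transform to invoke two substantial self-adjoint results, [ABG, Theorem 7.4.1] and [S, Theorem 0.1].

Astaburuaga, Bourget and Cortés [ABC, Theorem 2.3] removed the gap assumption by transposing [ABG, Chapter 7] to unitary operators. Asch and Bourget [AB] extended the method to contractions. In November 2026, Kruse [Kr, Theorem 1.1] gave an independent proof of the $C^{1,1}$ limiting absorption principle, along with higher-order results that we do not treat. His is the most direct earlier proof known to us.

These proofs all use Mourre's differential inequality [M]. The alternative self-adjoint proofs of Golénia and Jecko [GJ] and of Gérard [G] assume a second commutator, so they do not give the theorem at this regularity.

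### What is new

The statement is known, and our contribution is the proof. We keep Mourre's idea of deforming the operator and differentiating the resolvent in the deformation parameter. Two short lemmas, which we have not found in the literature, replace the technical work that normally surrounds this idea.

**An exact deformation (Lemma 3).** We give an elementary formula for a family $V_\varepsilon$, with $V_0=U$, such that
$$
\frac{d}{d\varepsilon}V_\varepsilon+[A,V_\varepsilon]=\frac{W(\varepsilon)+W(-\varepsilon)-2U}{\varepsilon\log 2}.
$$
The integrability condition needed in Mourre's method is then the definition of $C^{1,1}(A)$.

**Global accretivity (Lemma 4).** We show that $\operatorname{Re}(1-\bar\zeta V_\varepsilon)\ge a\varepsilon/2$ on all of $\mathcal H$, if $\zeta\in\Theta$ is not an eigenvalue and $\varepsilon$ is small. The reason is the identity
$$
\operatorname{Re}(1-\bar\zeta U)=\tfrac12(U-\zeta)^*(U-\zeta),\qquad\zeta\in\mathbb T. \tag{3}
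$$
It supplies positivity away from $\zeta$, where the Mourre estimate may fail. The corresponding self-adjoint expression, $\operatorname{Im}(H-\lambda)$, is zero, so the self-adjoint proofs have no such term to use.

The following table compares the steps with those of [Kr].

| Step | In [Kr] | Here |
|---|---|---|
| Deformation error | Fourier multiplier characterisation of Besov classes, quoted from [BG] (Proposition 2.2) | Fundamental theorem of calculus |
| Compact term | Prior reduction to a strict estimate, quoted from [ABG] | No separate reduction |
| Localisation | Splitting of $\mathcal H$ and absorption of cross terms, for both $1-r^2U_\varepsilon U_\varepsilon^*$ and $1-r^2U_\varepsilon^*U_\varepsilon$ (Lemma 3.1) | One inequality, from (3) |
| Invertibility and quadratic estimates | Further identities and estimates with remainder terms (Proposition 3.2) | Immediate from accretivity, with no remainder |

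Section 2 is the complete proof. It uses only the spectral theorem and elementary analysis, and quotes no result of commutator theory. Section 3 is not needed for the theorem. It shows that the same computation gives the limiting absorption principle and the locally smooth operators of [FRT].

## 2. Proof of the theorem

### Two standard facts

Lemmas 1 and 2 are well known (see [ABG, Chapter 5] and [ABCF]). We prove them so that nothing is imported.

**Lemma 1.** *We have $C^{1+0}(A)\subset C^{1,1}(A)$. If $U\in C^{1,1}(A)$, then $W$ is $C^1$ in operator norm.*

*Proof.* Let $U\in C^{1+0}(A)$ and $\eta(s)=\|W'(s)-W'(0)\|$. Conjugating by $e^{isA}$ shows that $\eta$ is even. Hence $\omega(t)\le2\int_0^t\eta(s)\,ds$, and Fubini's theorem gives $\int_0^1\omega(t)t^{-2}dt\le2\int_0^1\eta(s)s^{-1}ds<\infty$.

Now let $U\in C^{1,1}(A)$, and put $D_t(s)=(W(s+t)-W(s))/t$. Then $\|D_{2t}(s)-D_t(s)\|=\omega(t)/(2t)$ for every $s$, and
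$$
\int_{1/2}^1\sum_{n\ge0}\frac{\omega(2^{-n}t)}{2^{-n}t}\,\frac{dt}{t}=\int_0^1\frac{\omega(t)}{t^2}\,dt<\infty .
$$
So for some $t$ the functions $D_{2^{-n}t}$ converge in norm, uniformly on $\mathbb R$, to a bounded function $X$. Since $W$ is strongly continuous, integrating and passing to the limit gives $W(s)=U+\int_0^sX$ as a strong integral. Thus $W$ is norm continuous. So are the functions $D_{2^{-n}t}$, and so is their uniform limit $X=W'$. ∎

From now on we may therefore assume that $U\in C^{1,1}(A)$.

Since $B$ is bounded and $K$ is compact, (2) implies the following for unit vectors $u_n$:
$$
u_n\to0\text{ weakly}\quad\text{and}\quad\|E(\mathbb T\setminus\Theta)u_n\|\to0
\quad\Longrightarrow\quad\liminf_n\,\langle u_n,Bu_n\rangle\ge a. \tag{4}
$$

**Lemma 2.** *The eigenvectors of $U$ with eigenvalues in $\Theta$ span a finite-dimensional space. If $K=0$, there are none.*

*Proof.* Let $Uu=\zeta u$, so that $U^*u=\bar\zeta u$. Then
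$$
\langle e^{-itA}u,(W(t)-U)u\rangle=\langle u,Ue^{itA}u\rangle-\langle u,e^{itA}Uu\rangle=0 .
$$
Dividing by $t$ and letting $t\to0$ gives $\langle u,[A,U]u\rangle=0$, hence $\langle u,Bu\rangle=0$. An infinite orthonormal sequence of eigenvectors with eigenvalues in $\Theta$ would thus contradict (4). If $K=0$, a single one contradicts (2). ∎

Let $\Theta'$ be the open set obtained by removing these finitely many eigenvalues from $\Theta$. It remains to show that $E$ is absolutely continuous on $\Theta'$. Fix a closed arc $J\subset\Theta'$, and put $c=a/2$.

### The deformation

For $\varepsilon\ge0$ define
$$
V_\varepsilon=\int_{-1}^1k(s)\,W(\varepsilon s)\,ds,\qquad k(s)=\frac1{\log2}\,\frac{\operatorname{sgn}s}{s+i}.
$$
This is a substitute for $e^{-\varepsilon A}Ue^{\varepsilon A}$, which need not exist. Averaging $W$ for this purpose is a familiar idea [ABG, BG, Kr]. What matters here is the choice of $k$.

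**Lemma 3.** *The map $\varepsilon\mapsto V_\varepsilon$ is $C^1$ in norm, and*
$$
V_\varepsilon=U-\varepsilon UB+o(\varepsilon)\quad\text{in norm as }\varepsilon\to0. \tag{5}
$$
*For $\varepsilon>0$, the map $t\mapsto e^{-itA}V_\varepsilon e^{itA}$ is $C^1$ in norm, and*
$$
Q_\varepsilon:=V_\varepsilon'+[A,V_\varepsilon]=\frac{W(\varepsilon)+W(-\varepsilon)-2U}{\varepsilon\log2}. \tag{6}
$$

*Proof.* By Lemma 1, we may differentiate $e^{-itA}V_\varepsilon e^{itA}=\int_{-1}^1 k(s)W(t+\varepsilon s)\,ds$ under the integral sign, in norm, in both $t$ and $\varepsilon$. We have
$$
\int_{-1}^1k(s)\,ds=\frac1{\log2}\int_0^1\frac{2s\,ds}{1+s^2}=1,\qquad\int_{-1}^1(s+i)k(s)\,ds=0,
$$
and so $\int_{-1}^1 s\,k(s)\,ds=-i$. Hence $V_0=U$ and $V_0'=-iW'(0)=-[A,U]=-UB$, which is (5). Finally,
$$
V_\varepsilon'+[A,V_\varepsilon]=\int_{-1}^1(s+i)k(s)\,W'(\varepsilon s)\,ds=\frac1{\log2}\int_{-1}^1\operatorname{sgn}(s)\,W'(\varepsilon s)\,ds .
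$$
Evaluating the last integral gives (6). ∎

### Accretivity

**Lemma 4.** *There is $\varepsilon_0\in(0,1]$ such that*
$$
\operatorname{Re}(1-\bar\zeta V_\varepsilon)\ge c\,\varepsilon\qquad\text{for all }\zeta\in J\text{ and }0\le\varepsilon\le\varepsilon_0 .
$$

*Proof.* For $\varepsilon=0$ the inequality follows from (3). Suppose the lemma is false. Then there are positive numbers $\varepsilon_n\to0$, points $\zeta_n\to\zeta$ in $J$ and unit vectors $u_n$ such that $\operatorname{Re}\langle u_n,(1-\bar\zeta_nV_{\varepsilon_n})u_n\rangle<c\,\varepsilon_n$. By (3) and (5), this means
$$
\frac{\|(U-\zeta_n)u_n\|^2}{2\varepsilon_n}+\operatorname{Re}\langle\zeta_nU^*u_n,Bu_n\rangle\le c+o(1). \tag{7}
$$
The second term is bounded, so $\|u_n-\zeta_nU^*u_n\|=\|(U-\zeta_n)u_n\|\to0$. Dropping the first term of (7) now gives
$$
\limsup_n\,\langle u_n,Bu_n\rangle\le c<a .
$$
We also have $\|(U-\zeta)u_n\|\to0$. Since $\zeta$ is not an eigenvalue, every weak cluster point of $(u_n)$ is zero, so $u_n\to0$ weakly. Since $\zeta$ lies in the open set $\Theta$, the spectral theorem gives $\|E(\mathbb T\setminus\Theta)u_n\|\to0$. This contradicts (4). ∎

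### Absolute continuity

Fix $\varphi\in\mathcal D(A)$, $\zeta\in J$ and $\delta>0$. For $0\le\varepsilon\le\varepsilon_0$, put $T_\varepsilon=1+\delta-\bar\zeta V_\varepsilon$. By Lemma 4, $\operatorname{Re}T_\varepsilon\ge\delta+c\varepsilon$. So $T_\varepsilon$ and $T_\varepsilon^*$ are both bounded below by $\delta+c\varepsilon$, and $G_\varepsilon=T_\varepsilon^{-1}$ exists, with $\|G_\varepsilon\|\le(\delta+c\varepsilon)^{-1}$. Set
$$
F(\varepsilon)=\langle\varphi,G_\varepsilon\varphi\rangle .
$$
Testing the inequality $\operatorname{Re}T_\varepsilon\ge\delta+c\varepsilon$ on the vectors $G_\varepsilon\varphi$ and $G_\varepsilon^*\varphi$ gives
$$
\max\big\{\|G_\varepsilon\varphi\|^2,\ \|G_\varepsilon^*\varphi\|^2\big\}\le\frac{\operatorname{Re}F(\varepsilon)}{\delta+c\varepsilon}. \tag{8}
$$

The rule for differentiating an inverse, applied in $\varepsilon$ and in $t$, gives $G_\varepsilon'=\bar\zeta G_\varepsilon V_\varepsilon'G_\varepsilon$ and $[A,G_\varepsilon]=\bar\zeta G_\varepsilon[A,V_\varepsilon]G_\varepsilon$. Adding these and using (1), we get for $\varepsilon>0$
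$$
F'(\varepsilon)=\bar\zeta\,\langle G_\varepsilon^*\varphi,Q_\varepsilon G_\varepsilon\varphi\rangle-\langle A\varphi,G_\varepsilon\varphi\rangle+\langle G_\varepsilon^*\varphi,A\varphi\rangle .
$$
Both $\operatorname{Re}F$ and $2\sqrt{\operatorname{Re}F}$ are at most $1+\operatorname{Re}F\le|1+F|$. Hence (6) and (8) give
$$
\frac{|F'(\varepsilon)|}{|1+F(\varepsilon)|}\le h(\varepsilon):=\frac{\omega(\varepsilon)}{c\,\varepsilon^2\log2}+\frac{\|A\varphi\|}{\sqrt{c\varepsilon}} . \tag{9}
$$
The function $h$ is integrable on $(0,1)$, by the definition of $C^{1,1}(A)$. The left side of (9) is the modulus of the derivative of $\log(1+F)$, which is well defined because $\operatorname{Re}F\ge0$. Integrating from $\varepsilon$ to $\varepsilon_0$, we obtain
$$
|1+F(\varepsilon)|\le M:=\Big(1+\frac{\|\varphi\|^2}{c\,\varepsilon_0}\Big)\exp\int_0^1h,\qquad0\le\varepsilon\le\varepsilon_0 . \tag{10}
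$$
The constant $M$ does not depend on $\zeta$ or $\delta$.

Now let $I\subset J$ be an arc of length $|I|>0$. Take $\zeta$ to be its midpoint and $\delta=|I|/2$. For $w\in I$ we have $|1+\delta-\bar\zeta w|\le2\delta$. The spectral theorem, followed by (8) and (10) at $\varepsilon=0$, gives
$$
\|E(I)\varphi\|^2\le4\delta^2\|G_0\varphi\|^2\le4\delta\operatorname{Re}F(0)\le2M\,|I| . \tag{11}
$$
Hence $E(N)\varphi=0$ for every Borel set $N\subset J$ of Lebesgue measure zero. Since $\mathcal D(A)$ is dense, $E(N)=0$. Since $\Theta'$ is a countable union of closed arcs, $E$ is absolutely continuous on $\Theta'$. Together with Lemma 2, this proves the theorem. ∎

## 3. Boundary values and smooth operators

Let $\mathcal G=(\mathcal D(A),\mathcal H)_{1/2,1}$. Up to equivalence of norms, this is the space of $\varphi\in\mathcal H$ for which
$$
\|\varphi\|_{\mathcal G}=\|\varphi\|+\int_0^1\frac{\kappa(\varepsilon)}{\varepsilon^{3/2}}\,d\varepsilon<\infty,\qquad
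\kappa(\varepsilon)=\inf_{\psi\in\mathcal D(A)}\big(\|\varphi-\psi\|+\varepsilon\|A\psi\|\big).
$$
The choice $\psi=\mathbf 1_{[-1,1]}(\varepsilon A)\varphi$ gives $\kappa(\varepsilon)\le2\varepsilon^s\||A|^s\varphi\|$ for $0<s\le1$. So $\langle A\rangle^{-s}=(1+A^2)^{-s/2}$ is bounded from $\mathcal H$ to $\mathcal G$ for every $s>1/2$.

The following results are also known. For (a), see [ABC, Kr] and, in Cayley-transformed form, [FRT, Proposition 2.6]. For (b), compare [FRT, Proposition 2.9].

**Proposition.** *Assume the hypotheses of the theorem.*

*(a) For $\varphi,\psi\in\mathcal G$, the function $z\mapsto\langle\psi,(1-zU^*)^{-1}\varphi\rangle$ extends continuously to $\Theta'$ from each side of the circle.*

*(b) For $s>1/2$ and compact $J\subset\Theta'$, there is a constant $C$ such that*
$$
\sum_{n\in\mathbb Z}\|\langle A\rangle^{-s}U^nE(J)\psi\|^2\le C\|\psi\|^2\qquad\text{for all }\psi\in\mathcal H .
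$$

*Proof.* In both parts it suffices to work on a closed arc $J\subset\Theta'$. Let $\|\varphi\|_{\mathcal G}\le1$, and put $\varphi_\varepsilon=(1+i\varepsilon A)^{-1}\varphi$. By the spectral theorem, $\varphi_\varepsilon\to\varphi$ as $\varepsilon\to0$, and for $\varepsilon>0$
$$
\|\varphi_\varepsilon\|\le\|\varphi\|,\qquad\|\varphi_\varepsilon'\|\le\|A\varphi_\varepsilon\|\le\kappa(\varepsilon)/\varepsilon .
$$
Repeat the last computation of Section 2 with $F(\varepsilon)=\langle\varphi_\varepsilon,G_\varepsilon\varphi_\varepsilon\rangle$. The derivative has two extra terms, $\langle\varphi_\varepsilon',G_\varepsilon\varphi_\varepsilon\rangle$ and $\langle G_\varepsilon^*\varphi_\varepsilon,\varphi_\varepsilon'\rangle$. So (9) holds with $\|A\varphi\|$ replaced by $2\kappa(\varepsilon)/\varepsilon$, and the new $h$ is still integrable. Thus (10) and (11) hold, with $M$ bounded uniformly on the unit ball of $\mathcal G$.

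(a) By (9) and (10), $|F(\varepsilon)-F(0)|\le M\int_0^\varepsilon h$, uniformly in $(\delta,\zeta)\in(0,\infty)\times J$. For fixed $\varepsilon>0$, $F(\varepsilon)$ is a Lipschitz function of $(\delta,\zeta)$, because $\|G_\varepsilon\|\le(c\varepsilon)^{-1}$. So $F(0)$ is uniformly continuous in $(\delta,\zeta)$ and extends continuously to $\delta=0$. With $r=(1+\delta)^{-1}$, we have
$$
\overline{F(0)}=r\,\langle\varphi,(1-r\zeta U^*)^{-1}\varphi\rangle .
$$
Polarisation gives the extension from inside the circle. The extension from outside follows from the identity $(1-\bar z^{-1}U^*)^{-1}=1-\big((1-zU^*)^{-1}\big)^*$.

(b) We use the classical argument from Kato's theory of smooth operators [Ka]. Put $L=\langle A\rangle^{-s}$. By (11), there is $C_1$ such that $\|E(I)L\|^2\le C_1|I|$ for all arcs $I\subset J$.

Let $(f_n)$ be a finitely supported sequence in $\mathcal H$, and put $p(\zeta)=\sum_n\zeta^{-n}f_n$. Partition $J$ into arcs $I_j$ and choose $\zeta_j\in I_j$. By orthogonality,
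$$
\Big\|\sum_jE(I_j)L\,p(\zeta_j)\Big\|^2\le C_1\sum_j|I_j|\,\|p(\zeta_j)\|^2 .
$$
Letting the mesh tend to zero and using Parseval's identity, we get
$$
\Big\|\sum_nE(J)U^{-n}Lf_n\Big\|^2\le2\pi C_1\sum_n\|f_n\|^2 .
$$
Part (b) is the adjoint of this inequality. ∎
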